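# Algebraic K-theory is a localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barwick characterized the K-theory of Waldhausen ∞-categories as the initial additive theory under the moduli space of objects. We prove a universal property that also determines the target: the functor $K\colon \mathrm{Wald}_\infty\to \mathrm{Sp}_{\ge0}$ is a Dwyer–Kan localization. The same holds for labeled Waldhausen ∞-categories and for Waldhausen's ordinary categories, with or without weak equivalences. As a consequence, Barwick's Yoneda formula extends from finite pointed sets to every Waldhausen ∞-category, for all functors that invert K-equivalences, and the natural operations $K_m\to K_n$ form the stable stem $\pi^s_{n-m}$. The main construction is a functorial mapping cone for an arbitrary exact functor.

## 1. Introduction

Throughout, $K$ denotes the connective K-theory spectrum.

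### Previous results

Barwick's Universal Additivity Theorem [Ba, §10] says that for every additive theory $\varphi\colon\mathrm{Wald}_\infty\to\mathcal S$ with values in spaces,

$$\operatorname{Nat}(\Omega^\infty K,\varphi)\simeq\varphi(\mathrm{Fin}_*).\tag{1.1}$$

In particular $\operatorname{End}(\Omega^\infty K)\simeq QS^0$. Blumberg, Gepner and Tabuada [BGT] proved the stable analogue. Steimle [St] proved a version for ordinary Waldhausen categories in which $\varphi$ need not preserve filtered colimits.

In the stable setting, Ramzi, Sosnilo and Winges showed that every spectrum is the nonconnective K-theory of a stable ∞-category [RSW1], and that the universal localizing invariant is a Dwyer–Kan localization [RSW2]. Their arguments use Verdier quotients, which are not available for general Waldhausen categories. The target of their localization is the ∞-category of motives. On stable ∞-categories $K$ itself is not a localization, since there $\operatorname{End}(\Omega^\infty K)\simeq A(*)\not\simeq QS^0$.

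Thomason [Th] proved that symmetric monoidal categories model connective spectra. Using this, Calle and Chan [CC] constructed a right inverse to Waldhausen's K-theory functor, with values in categories with cofibrations and weak equivalences. This shows that the homotopy category of connective spectra is a *retract* of the localization of Waldhausen categories.

### New results

An exact functor is a *K-equivalence* if it induces an equivalence on $K$. A functor is *K-invariant* if it inverts K-equivalences.

**Theorem A.** *Let $\mathcal W$ be one of the following:*

1. *the ∞-category $\mathrm{Wald}_\infty$ of Waldhausen ∞-categories;*
2. *the ∞-category $\ell\mathrm{Wald}_\infty$ of labeled Waldhausen ∞-categories;*
3. *the ordinary category of small categories with cofibrations;*
4. *the ordinary category of small categories with cofibrations and weak equivalences.*

*Then $K\colon\mathcal W\to\mathrm{Sp}_{\ge0}$ is the Dwyer–Kan localization at the K-equivalences. That is, for every ∞-category $\mathcal E$, the functor*
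$$K^*\colon\operatorname{Fun}(\mathrm{Sp}_{\ge0},\mathcal E)\to\operatorname{Fun}(\mathcal W,\mathcal E)$$
*is fully faithful, and its essential image consists of the K-invariant functors.*

*In cases (1) and (2) there is a functor $\Psi\colon\mathrm{Sp}_{\ge0}\to\mathcal W$ with $K\Psi\simeq\mathrm{id}$, and a zigzag of natural K-equivalences between $\mathrm{id}$ and $\Psi K$.*

So the retraction of [CC] is an equivalence, already at the level of ∞-categories. By case (3), every connective spectrum is the K-theory of an ordinary Waldhausen category whose weak equivalences are the isomorphisms.

Since $K(\mathrm{Fin}_*)\simeq\mathbb S$, formula (1.1) has the form of the case $A=\mathrm{Fin}_*$ of the next statement.

**Corollary B.** *Let $\varphi\colon\mathcal W\to\mathcal S$ be any functor. Evaluation at the identity,*
$$\operatorname{Nat}\big(\operatorname{Map}(K(A),K(-)),\varphi\big)\longrightarrow\varphi(A),$$
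*is an equivalence for every $A\in\mathcal W$ if and only if $\varphi$ is K-invariant.*

Here $\varphi$ need not be reduced, or preserve products or filtered colimits. The spectrum $K(A)$ can be any connective spectrum, so one obtains a universal property for each loop space of K-theory and each individual K-group.

**Corollary C.** *On each $\mathcal W$ above and for all $m,n\ge0$,*
$$\operatorname{Nat}(\Omega^{\infty+m}K,\Omega^{\infty+n}K)\simeq\Omega^nQS^m,\qquad \operatorname{Nat}(K_m,K_n)\cong\pi^s_{n-m},$$
*where $K_m$ and $K_n$ are regarded as set-valued functors.*

The first formula for $m=n=0$ is Barwick's computation of $\operatorname{End}(\Omega^\infty K)$. Formula (1.1) also applies to additive theories that are not K-invariant, and we do not reprove it for them. For that class of targets its analogue already fails for $K_1$ (Proposition 8.1).

### Method

The main step (Theorem 5.1) constructs, for any exact functor $f$, a Waldhausen ∞-category whose K-theory is the cofiber of $K(f)$. The relative $S_\bullet$-construction of [Wa, Ba] gives only a simplicial, or virtual, object with this property.

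Our cone is modeled on the Karoubi–Wagoner cone of a ring [Wag]. We adjoin infinite "tails" that absorb given objects. The tails are purely combinatorial, and this replaces the use of additive structure. The idea of building further colimits out of functorial cones is taken from [RSW1].

## 2. Conventions

We use the terminology of [Ba]. A *labeled* Waldhausen ∞-category $C$ has a subcategory $wC$ of labeled edges, which contains the equivalences and satisfies the gluing axiom [Ba, §9]. Exact functors are required to preserve labeled edges.

We regard $\mathrm{Wald}_\infty$ as the full subcategory of $\ell\mathrm{Wald}_\infty$ on the *unlabeled* objects, those for which $wC$ is the maximal subgroupoid $\iota C$. We call $C$ *ordinary* if its mapping spaces are discrete. Localizations of large categories are formed in a larger universe.

The ∞-category $\mathrm{Wald}_\infty$ is presentable [Ba, §4]. In $\ell\mathrm{Wald}_\infty$, finite products are also coproducts, written $\oplus$, and filtered colimits are computed on underlying ∞-categories. Both operations commute with $K$, and both preserve the properties of being unlabeled and of being ordinary.

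Let $F_nC\simeq S_{n+1}C$ be the ∞-category of chains $X_0\rightarrowtail\dots\rightarrowtail X_n$ of ingressives. Let $wF_nC$ be its subcategory of pointwise labeled maps. Put
$$M_{k,m}(C)=\operatorname{Map}([k],wS_mC).$$
This is a commutative monoid in spaces under $\vee$. We identify grouplike commutative monoids with connective spectra. The definition of K-theory then reads

$$\Omega^\infty\Sigma K(C)\simeq|wS_\bullet C|,\qquad \Sigma K(C)\simeq\operatorname*{colim}_{k,m\in\Delta^{op}}M_{k,m}(C)^{\mathrm{gp}}.\tag{2.1}$$

Call a diagram of shape $[k]\times[n]$ *admissible* if its edges $(i,j)\to(i+1,j)$ are labeled and its edges $(i,j)\to(i,j+1)$ are ingressive. We call these the *elementary* edges. Then $M_{k,n+1}(C)$ is the space of admissible diagrams in $C$, and $M_{k,0}(C)$ is a point.

Let $\widehat C$ be the ∞-category of presheaves on $C$ that send $0$ to a point and pushouts along ingressives to pullbacks. It is pointed and presentable, and it depends functorially on $C$ through colimit-preserving functors. The Yoneda embedding $C\subset\widehat C$ preserves $0$ and pushouts along ingressives [HTT, 5.3.6.2]. Objects of $C$ are compact in $\widehat C$, because $\widehat C$ is closed under filtered colimits of presheaves.

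## 3. Forests

Fix $n\ge0$ and a small ∞-category $Y$. Let $\mathcal P_*$ be the ∞-category of presheaves of pointed spaces on $[n]\times Y$. Write $h_{i,y}=\operatorname{Map}(-,(i,y))_+$, and put $h_{-1,y}=0$.

Consider those $s\in\mathcal P_*$ for which each $s(i,-)$ is a countable wedge of presheaves $\operatorname{Map}_Y(-,y)_+$. Call the summands the *vertices of level $i$*. By the Yoneda lemma, a map between such wedges sends each summand either to the base point or into a single summand.

In particular, the structure map $s(i+1,-)\to s(i,-)$ assigns to a vertex at most one *parent*. We call $s$ a *forest* if each vertex has finitely many children. A forest is the wedge of its connected components, called *trees*, and each tree is finite.

A set of vertices closed under taking parents spans a *subforest*. Its inclusion is objectwise an inclusion of path components. Hence a map factors through a subforest, necessarily uniquely, exactly when it does so on vertices.

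A map of forests is *proper* if each vertex has finitely many preimages. It is *injective* if it sends vertices injectively to vertices, and none to the base point.

Let $\mathrm{For}=\mathrm{For}_n(Y)$ be the ∞-category of forests and proper maps. Declare a map *ingressive* if it is equivalent to the inclusion of a subforest, and *labeled* if it is bijective on vertices. Let $L=L_n(Y)$ be the full subcategory of finite forests.

**Lemma 3.1.** *$\mathrm{For}$ and $L$ are labeled Waldhausen ∞-categories, functorially in $Y$. They are unlabeled if $Y$ is a space, and ordinary if $Y$ is ordinary. Moreover $M_{k,m}(\mathrm{For})^{\mathrm{gp}}\simeq0$ for all $k,m$.*

*Proof.* Let $s\subset s_1$ be a subforest and let $s\to s'$ be proper. At each level, the pushout in $\mathcal P_*$ is the wedge of $s'$ with the vertices of $s_1$ not in $s$. By properness it is a forest. A map out of it is proper exactly when its restrictions to $s'$ and $s_1$ are, so it is also a pushout in $\mathrm{For}$.

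The gluing axiom follows from this description of the vertices. Left Kan extension along $Y\to Y'$ is computed levelwise and preserves vertex sets, which gives functoriality. The second assertion is clear.

Finally, $\sigma(s)=\bigvee_{\mathbb N}s$ is an exact endofunctor of $\mathrm{For}$ with $\mathrm{id}\vee\sigma\simeq\sigma$. So the identity of $M_{k,m}(\mathrm{For})^{\mathrm{gp}}$ is null. ∎

The chains $h_{0,y}\rightarrowtail\dots\rightarrowtail h_{n,y}$ define a functor $h\colon Y\to wF_nL$. Any functor $x\colon Y\to wF_nC$ can be viewed as a functor $[n]\times Y\to C$. It then has a unique colimit-preserving extension $x_!\colon\mathcal P_*\to\widehat C$.

**Lemma 3.2.**

(a) *The functor $x_!$ restricts to an exact functor $L_n(Y)\to C$ that carries $h$ to $x$.*

(b) *If $Y$ is a space and $C$ is unlabeled, evaluation on $h$ is an equivalence*
$$\operatorname{Map}(L_n(Y),C)\simeq\operatorname{Map}(Y,\iota F_nC).$$

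(c) *If $Y$ is a space, the functor $L_0(Y)^{\oplus(n+1)}\to L_n(Y)$ that places the $i$-th summand in level $i$ is a K-equivalence, and $K(L_0(Y))\simeq\Sigma^\infty_+Y$ naturally in $Y$.*

*Proof.* (a) Add vertices one at a time, in order of increasing level. This writes every ingressive of $L$ as a finite composite of pushouts of the maps $h_{i-1,y}\to h_{i,y}$. The functor $x_!$ sends these maps to ingressives of $C$. By induction it sends $L$ into $C$ and preserves ingressives and pushouts along them.

Let $v\colon s\to s'$ be labeled. Choose a vertex $e$ of maximal level $i$, with image $e'$. Then $v$ is the map on pushouts induced by a map of spans
$$(h_{i,y}\leftarrowtail h_{i-1,y}\to s\smallsetminus e)\longrightarrow(h_{i,y'}\leftarrowtail h_{i-1,y'}\to s'\smallsetminus e').$$
Its first two components come from an edge $y\to y'$ of $Y$, so $x_!$ sends them to labeled edges. Induction on the number of vertices and the gluing axiom show that $x_!(v)$ is labeled.

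(b) Part (a) gives a section of the evaluation map. For an exact functor $f\colon L\to C$, the maps $s\simeq\operatorname{Map}(h(-),s)\to\operatorname{Map}(fh(-),fs)$ are adjoint to maps $(fh)_!s\to fs$, natural in $f$ and $s$. These are equivalences for $s=0$ and $s=h_{i,y}$. By the cell decomposition in (a), they are equivalences for all $s$.

(c) Evaluation at the $n+1$ levels gives a left inverse. The subforests of vertices of level $\le i$ filter the identity of $L_n(Y)$ by exact functors. The filtration defines an exact functor to $F_nL_n(Y)$, since unions of subforests are subforests. Its $i$-th quotient is the part concentrated in level $i$. By the additivity theorem [Ba, §7], the left inverse is also a right inverse on K-theory.

The monoid $\iota L_0(Y)=\coprod_r(Y^r)_{h\Sigma_r}$ is the free commutative monoid on $Y$. Ingressives in $L_0(Y)$ have unique complements, so $\iota S_\bullet L_0(Y)$ is its bar construction. Hence $K(L_0(Y))\simeq\Sigma^\infty_+Y$. ∎

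## 4. Attaching tails

Fix $n$ and $Y$ as above, an object $C\in\ell\mathrm{Wald}_\infty$, and a functor $x\colon Y\to wF_nC$. Write $g\colon\mathrm{For}\to\widehat C$ for the restriction of $x_!$.

### The construction

A *tail* of a forest $s$ is a union of all but finitely many of its trees. The tails form a cofiltered poset, so they define a pro-object $s^\infty\in\operatorname{Pro}(\mathrm{For})$, the *germ* of $s$. Every subforest that omits only finitely many vertices contains a tail, so these cofinite subforests define the same pro-object.

A proper map $r\to s$ carries some tail of $r$ into any prescribed tail of $s$. Therefore

$$\operatorname{Map}(r^\infty,s^\infty)\simeq\operatorname{Map}(r^\infty,s)\simeq\operatorname*{colim}_{t\text{ tail of }r}\operatorname{Map}_{\mathrm{For}}(t,s).\tag{4.1}$$

Let $Z\subset\operatorname{Pro}(\mathrm{For})$ be the full subcategory of germs. By (4.1), the map $s^\infty\to s$ is universal among maps from objects of $Z$ to $s$. So $s\mapsto s^\infty$ is a functor, and $s^\infty\to s$ is natural. The germ of a finite forest is a zero object.

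Consider the comma ∞-category of triples $(z,N,\xi)$, where $z\in Z$, $N\in\widehat C$, and $\xi\colon gz\to N$ is a map in $\operatorname{Pro}(\widehat C)$. Its mapping spaces are

$$\operatorname{Map}\big((z,N,\xi),(z',N',\xi')\big)\simeq\operatorname{Map}(z,z')\times_{\operatorname{Map}(gz,N')}\operatorname{Map}(N,N').\tag{4.2}$$

For $X\in C$ and $s\in\mathrm{For}$, put
$$\langle X,s\rangle=\big(s^\infty,\ X\vee gs,\ g(s^\infty)\to gs\to X\vee gs\big).$$
Let $Q=Q(Y,C,x)$ be the full subcategory on the objects equivalent to some $\langle X,s\rangle$.

Call an edge of $Q$ *ingressive* if it is equivalent, as an arrow, to $\langle u,v\rangle$ with $u$ and $v$ ingressive. Define *labeled* edges in the same way. We have functors $C\to Q\to Z$, the first being $X\mapsto\langle X,0\rangle$. For $C=0$ we get $Q=Z$.

By (4.2), the projection to $\widehat C$ is fully faithful on objects with zero germ. Hence $\langle gb,0\rangle\simeq\langle0,b\rangle$, naturally in the finite forest $b$. More generally, the inclusion $t\to b\vee t$ is an equivalence on germs, so

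$$\langle X,b\vee t\rangle\simeq\langle X\vee gb,t\rangle.\tag{4.3}$$

We refer to (4.3) as *absorbing* $b$.

**Theorem 4.1.** *$Q$ is a labeled Waldhausen ∞-category, functorially in $(Y,C,x)$, and $\langle-,-\rangle\colon C\oplus\mathrm{For}\to Q$ is exact. The sequence*
$$K(C)\to K(Q)\to K(Z)$$
*is a cofiber sequence. If $C$ is unlabeled and $Y$ is a space, then $Q$ is unlabeled. If $C$ and $Y$ are ordinary, so is $Q$.*

The proof takes the rest of this section.

**Lemma 4.2.** *The functor $\langle-,-\rangle$ preserves the zero object and pushouts along ingressives.*

*Proof.* The zero object is clear from (4.2). Consider a pushout square in $\mathrm{For}$ formed from $s\subset s_1$ and $\beta\colon s\to s'$. Take all pairs of tails $t_1\subset s_1$, $t'\subset s'$ such that $\beta$ carries $t=t_1\cap s$ into $t'$.

The squares with corners $t$, $t_1$, $t'$ and $t'\cup_tt_1$ form a cofiltered system of pushout squares. At each corner they give a cofinal system of cofinite subforests. Filtered colimits of spaces commute with pullbacks. So both $\operatorname{Map}(-,z')$ and $\operatorname{Map}(g(-),N')$ send the square of germs to a pullback.

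Given also a pushout square along an ingressive in $C$, the $\widehat C$-component of the resulting square in $Q$ is a wedge of two pushout squares. Now apply (4.2). ∎

### Diagrams in $Q$

Let $P$ be a finite poset with a greatest element $\top$. Call a diagram $s\colon P\to\mathrm{For}$ *injective* if all its maps are injective. Admissible diagrams are injective.

In an injective diagram, the preimages of one tree of $s_\top$ form a subdiagram of finite forests, which we call a *block*. The diagram is the wedge of its blocks. A *tail* of the diagram is a union of all but finitely many blocks. At each $p\in P$, these give a cofinal system of tails of $s_p$. A union of blocks of an admissible diagram is admissible.

Mapping spaces between $P$-diagrams are finite limits of mapping spaces. So (4.1), (4.2) and (4.3) hold for injective diagrams. For injective $s,s'$ and diagrams $X,X'\colon P\to C$ we obtain

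$$\operatorname{Map}(\langle X,s\rangle,\langle X',s'\rangle)\simeq\operatorname*{colim}_{s=b\vee t}\operatorname{Map}(X\vee gb,\,X'\vee gs')\times\operatorname{Map}(t,s').\tag{4.4}$$

Compactness of the objects of $C$ gives

$$\operatorname{Map}(X,\,X'\vee gs')\simeq\operatorname*{colim}_{b'\subset s'}\operatorname{Map}(X,\,X'\vee gb').\tag{4.5}$$

Here $b$ and $b'$ run over finite unions of blocks.

The next lemma is the reason for working with forests.

**Lemma 4.3.** *For injective diagrams $s$ and $s'$, every equivalence $s^\infty\simeq s'^\infty$ is induced by an equivalence between a tail of $s$ and a tail of $s'$.*

*Proof.* Represent the equivalence and its inverse by maps $f$ and $f'$ defined on tails. Call a block of $s$ *good* if $f'f$ is defined on it and homotopic to its inclusion. Define good blocks of $s'$ symmetrically. By (4.1), all but finitely many blocks are good.

On a good block $b$, the map $f$ sends no vertex to the base point. It therefore carries $b$ into a single block $b'$. By properness, $b'$ is also good for all but finitely many $b$. In that case $f'$ carries $b'$ into a single block, which must be $b$, and $b\rightleftarrows b'$ are inverse equivalences. By symmetry, all but finitely many blocks of $s'$ arise in this way. ∎

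Enumerate the blocks of an injective diagram $s$ as $b^0,b^1,\dots$, padding with zeros if necessary. Put $s^{<i}=\bigvee_{l<i}b^l$ and $s^{\ge i}=\bigvee_{l\ge i}b^l$.

**Lemma 4.4.** *The functors $X\mapsto\langle X,s^{\ge i}\rangle$ identify the fiber of $\operatorname{Fun}(P,Q)\to\operatorname{Fun}(P,Z)$ over $s^\infty$ with*
$$\operatorname{colim}\Big(\operatorname{Fun}(P,C)\xrightarrow{-\vee gb^0}\operatorname{Fun}(P,C)\xrightarrow{-\vee gb^1}\cdots\Big).$$

*Proof.* Form the pullback $P\times_ZQ$ along $s^\infty\colon P\to Z$. By (4.3), the functors $(p,X)\mapsto(p,\langle X,s_p^{\ge i}\rangle)$ induce a functor over $P$,
$$\theta\colon\operatorname*{colim}_i(P\times C)\to P\times_ZQ,$$
where the transition functors are $(p,X)\mapsto(p,X\vee gb^i_p)$. We show that $\theta$ is an equivalence. The lemma then follows by taking sections over $P$, which commutes with filtered colimits because $P$ is finite.

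An object of the target over $p$ is some $\langle X,r\rangle$ together with an equivalence $r^\infty\simeq s_p^\infty$. By Lemma 4.3 for the one-point poset, this equivalence identifies a tail of $r$ with some $s_p^{\ge i}$. Absorbing the rest of $r$ shows that $\theta$ is essentially surjective.

For full faithfulness we may discard initial stages of the colimit. So consider objects $(p,X)$ and $(p',X')$ at stage $0$, with $p\le p'$. By (4.2), the mapping space between their images is the space of maps $X\vee gs_p\to X'\vee gs_{p'}$ under $g(s_p^\infty)$. This space is
$$\operatorname*{colim}_i\operatorname{Map}(X\vee gs_p^{<i},\,X'\vee gs_{p'})\simeq\operatorname*{colim}_{i\le l}\operatorname{Map}_C(X\vee gs_p^{<i},\,X'\vee gs_{p'}^{<l}).$$
Here increasing $i$ extends a map by the given map $gb_p^i\to gb^i_{p'}$. The pairs with $i=l$ are cofinal, and the colimit over them is the mapping space in the source of $\theta$. ∎

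Admissibility is a condition on elementary edges. It therefore makes sense in $Q$ before we know that ingressive and labeled edges are closed under composition.

**Lemma 4.5.** *Let $P=[k]\times[m]$.*

(a) *If $s$ is admissible, then $\langle X,s\rangle$ is admissible if and only if $X\vee gb$ is admissible for all sufficiently large finite unions of blocks $b\subset s$.*

(b) *Every admissible diagram in $Q$ is equivalent to some $\langle X,s\rangle$ with $X$ and $s$ admissible.*

*Proof.* (a) The "if" direction is (4.3). For the converse we can treat each elementary edge separately, so assume $P=[1]$.

By definition $\langle X,s\rangle\simeq\langle X',s'\rangle$ with $X'$ and $s'$ admissible. Apply Lemma 4.3 and absorb finitely many blocks on both sides. We may then assume that $s'=s$ and that the equivalence lies over the identity of $s^\infty$. By Lemma 4.4, $X\vee gb\simeq X'\vee gb$ for all large $b$. The right side is admissible by Lemma 3.2(a).

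(b) Let $z\colon P\to Z$ be the projection of the given diagram. We first lift $z$ to $\mathrm{For}$, working downwards through $P$.

Suppose a lift $s$ has been constructed on an upward-closed subset containing $P_{>p}$, and choose a forest $r$ with $r^\infty\simeq z_p$. The space of cones from $z_p$ to $z|P_{>p}$ is
$$\lim_{p'>p}\ \operatorname*{colim}_{t\subset r}\operatorname{Map}(t,s_{p'})\simeq\operatorname*{colim}_{t\subset r}\ \lim_{p'>p}\operatorname{Map}(t,s_{p'}).$$
So the lift extends to $p$, with $s_p$ a tail of $r$.

The germ of each elementary edge of $s$ is equivalent to the germ of an ingressive or a labeled map, as appropriate. By Lemma 4.3 and (4.1), the edge restricts on some tail to an ingressive, respectively to a bijection onto a tail.

Working downwards again, shrink each $s_p$ to a tail so that $s$ becomes an injective diagram. Deleting finitely many blocks then makes $s$ admissible.

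By Lemma 4.4, after deleting finitely many more blocks, the given diagram has the form $\langle X,s\rangle$. By (a), a final absorption makes $X$ admissible. ∎

### Proof of Theorem 4.1

*The axioms.* Equivalences are ingressive and labeled, and every map out of $0$ is ingressive. Lemma 4.5(b), applied to $[0]\times[2]$ and $[2]\times[0]$, shows that both classes are closed under composition.

We prove the pushout and gluing axioms together. Let $k\in\{0,1\}$. Let $j\colon q\to q_1$ be an admissible diagram of shape $[k]\times[1]$, let $q'$ be an admissible diagram of shape $[k]\times[0]$, and let $\psi\colon q\to q'$ be any map.

By Lemma 4.5(b), write $j$ as $\langle X,s\rangle\to\langle X_1,s_1\rangle$ and $q'$ as $\langle X',s'\rangle$, with all components admissible. By (4.4), after absorbing finitely many blocks of the diagram $s\to s_1$, the restriction of $\psi$ to $\langle0,s\rangle$ is induced by a map $s\to s'$.

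By Lemma 4.2, $j$ is a pushout of $\langle0,s\rangle\to\langle0,s_1\rangle$ followed by a pushout of $\langle X,0\rangle\to\langle X_1,0\rangle$. Pushing out the first map along $\psi$ gives
$$q''=\langle X',\,s'\cup_ss_1\rangle,$$
whose components are admissible.

By (4.5), after absorbing we can write $q''=\langle X'',s''\rangle$ so that the map $\langle X,0\rangle\to q''$ is induced by a map $X\to X''$. Pushing out the second map gives
$$q'''=\langle X''\cup_XX_1,\,s''\rangle.$$
Thus the pushout of $j$ along $\psi$ exists pointwise, and $q'\to q''\to q'''$ is pointwise ingressive. The diagram $q'''$ is admissible by the gluing axioms in $C$ and $\mathrm{For}$. The case $k=0$ gives the pushout axioms, and the case $k=1$ gives the gluing axiom. Lemma 4.2 now shows that $\langle-,-\rangle$ is exact.

*Functoriality.* The functor $g\colon\mathrm{For}\to\widehat C$ depends functorially on $(Y,C,x)$, and the induced functors on forests preserve tails. Hence the comma ∞-category, its full subcategory $Q$, and the functor $\langle-,-\rangle$ are functorial too.

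The induced functors on $Q$ preserve ingressive and labeled edges. They preserve pushouts along ingressives, because we obtained those from pushouts in $C\oplus\mathrm{For}$ by the pasting law. In particular, taking the map $C\to0$ shows that $Q\to Z$ is exact.

*The cofiber sequence.* Fix $k\ge 0$ and $m\ge1$, and write $M=M_{k,m}$. The cofiber of $M(C)\to M(Q)$ in commutative monoids is the bar construction $M(Q)_{hM(C)}$. We claim that its map to $M(Z)$ is an equivalence.

By Lemma 4.5(b) for $C=0$, every point of $M(Z)$ has the form $s^\infty$ with $s$ admissible. By Lemmas 4.4 and 4.5(a), the fiber $V$ of $M(Q)\to M(Z)$ over this point is
$$V\simeq\operatorname{colim}\big(M(C)\xrightarrow{+gb^0}M(C)\xrightarrow{+gb^1}\cdots\big).$$
The maps $M(C)\to V$ here are the orbit maps of the points $\langle0,s^{\ge i}\rangle$. So this presents $V$ as a sequential colimit of free $M(C)$-modules of rank one, and $V_{hM(C)}$ is contractible. Since colimits of spaces are universal, $V_{hM(C)}$ is the fiber of $M(Q)_{hM(C)}\to M(Z)$. This proves the claim.

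Group completion preserves cofibers, so the cofiber sequence follows from (2.1).

*The last assertions.* If $C$ and $\mathrm{For}$ are unlabeled, so is $Q$ by definition. Suppose $C$ and $Y$ are ordinary. Each $X\vee gs$ is a filtered colimit of objects of $C$, which are compact. So all the spaces in (4.2) are discrete. ∎

## 5. Cones and geometric realizations

**Theorem 5.1.** *There is a functor $\operatorname{Cone}\colon\operatorname{Fun}([1],\ell\mathrm{Wald}_\infty)\to\ell\mathrm{Wald}_\infty$ with natural exact functors $C\to\operatorname{Cone}(f\colon A\to C)$ and a natural equivalence under $K(C)$,*
$$K(\operatorname{Cone}f)\simeq\operatorname{cofib}\big(K(A)\to K(C)\big).$$
*If $A$ and $C$ are both unlabeled, or both ordinary, then so is $\operatorname{Cone}f$.*

*Proof.* Fix $n$ and put $Y=wF_nA$. Define $A'=Q(Y,A,\mathrm{id})$ and $C'=Q(Y,C,wF_nf)$. We obtain a square, functorial in $f$:
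$$\begin{array}{ccc}A&\longrightarrow&A'\\ \downarrow&&\downarrow\\ C&\longrightarrow&C'.\end{array}$$
By Theorem 4.1, the two horizontal cofibers on K-theory are compatibly identified with $K(Z)$. So $K$ sends this square to a pushout.

For each $k$, the map of spaces

$$M_{k,n+1}(A)\to M_{k,n+1}(A')^{\mathrm{gp}}\tag{5.1}$$

is null. Indeed, Lemma 3.2(a) and the equivalence $\langle gb,0\rangle\simeq\langle0,b\rangle$ factor it as
$$\operatorname{Map}([k],Y)\xrightarrow{h}M_{k,n+1}(L)\to M_{k,n+1}(\mathrm{For})^{\mathrm{gp}}\to M_{k,n+1}(A')^{\mathrm{gp}},$$
and the third term is contractible by Lemma 3.1.

Now iterate the construction $(A\to C)\mapsto(A'\to C')$ along a fixed sequence of values of $n$ in which every nonnegative integer occurs infinitely often. Let $A_\infty\to C_\infty$ be the colimit, and put $\operatorname{Cone}f=C_\infty$. Then $K(C_\infty)$ is the pushout of $K(C)\leftarrow K(A)\to K(A_\infty)$. It remains to show that $K(A_\infty)\simeq0$.

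Let $M=M_{k,n+1}(A_\infty)$. Every component and every homology class of $M$ comes from a finite stage. Since (5.1) is null, the map $M\to M^{\mathrm{gp}}$ is trivial on $\pi_0$ and on homology in positive degrees. In particular $M^{\mathrm{gp}}$ is connected.

The group completion theorem [MS] states that $H_*(M^{\mathrm{gp}})\cong H_*(M)[\pi_0M^{-1}]$. The monoid $\pi_0M$ acts trivially on the homology of the connected space $M^{\mathrm{gp}}$, so $H_*(M)\to H_*(M^{\mathrm{gp}})$ is surjective. Thus $M^{\mathrm{gp}}$ is an acyclic infinite loop space, hence contractible. By (2.1), $K(A_\infty)\simeq0$.

The last assertion follows from Theorem 4.1. ∎

**Theorem 5.2.** *There is a functor $\operatorname{Re}\colon\operatorname{Fun}(\Delta^{op},\ell\mathrm{Wald}_\infty)\to\ell\mathrm{Wald}_\infty$ with natural exact functors $C_0\to\operatorname{Re}(C_\bullet)$ and a natural equivalence*
$$K(\operatorname{Re}C_\bullet)\simeq|K(C_\bullet)|$$
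*under $K(C_0)$. It sends levelwise unlabeled objects to unlabeled objects, and levelwise ordinary objects to ordinary objects.*

*Proof.* For a span $D\xleftarrow{f}A\xrightarrow{f'}D'$, let $H(D\leftarrow A\to D')$ be the cone of
$$A\oplus A\to D\oplus A\oplus D',\qquad(a,a')\mapsto(fa,\ a\vee a',\ f'a').$$
It receives a natural functor from $D$. We claim that its K-theory is naturally $K(D)\sqcup_{K(A)}K(D')$, under $K(D)$.

For a spectrum $E$, let $I(E)$ be the cofiber of the map $E^2\to E^3$, $(a,a')\mapsto(a,a+a',a')$. Regard it as an object under $E^2$ through the outer summands. By Theorem 5.1,
$$K(H)\simeq\big(K(D)\oplus K(D')\big)\sqcup_{K(A)^2}I(K(A)).$$
Now $I(E)=E\otimes I(\mathbb S)$, and the map $(1,-1,1)$ identifies $\mathbb S^2\to I(\mathbb S)$ with the fold map. This proves the claim.

Let $P_r$ be the poset of nonempty subsets of $\{0,\dots,r\}$, ordered by reverse inclusion. It is weakly contractible. For $r\ge1$, a diagram $X$ on $P_r$ gives a span of diagrams on $P_{r-1}$,
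$$X|_{P_{r-1}}\longleftarrow X(-\cup\{r\})\longrightarrow\operatorname{const}X(\{r\}).$$
For diagrams of spectra, the colimit of $X$ is the pushout of the three colimits.

Define functors $\operatorname{Re}_r\colon\operatorname{Fun}(P_r,\ell\mathrm{Wald}_\infty)\to\ell\mathrm{Wald}_\infty$ inductively. Put $\operatorname{Re}_0X=X(\{0\})$, and obtain $\operatorname{Re}_rX$ by applying $\operatorname{Re}_{r-1}$ and then $H$ to the span above. By induction $K\operatorname{Re}_r\simeq\operatorname{colim}_{P_r}K$, compatibly with the natural maps $\operatorname{Re}_{r-1}(X|_{P_{r-1}})\to\operatorname{Re}_rX$.

Regarding subsets as ordered sets gives compatible functors $P_r\to\Delta_{\le r}^{op}$. These are cofinal [HA, 1.2.4.17]. So $\operatorname{Re}(C_\bullet)=\operatorname{colim}_r\operatorname{Re}_r(C_\bullet|_{P_r})$ has the required properties. ∎

## 6. Proof of Theorem A in cases (1) and (2)

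### A free resolution

Put $A^0=0$ and $A^m=L_{m-1}(*)$ for $m\ge1$, so that $A^1=\mathrm{Fin}_*$. By Lemma 3.2(b), $A^m$ corepresents $\iota S_m$ on $\mathrm{Wald}_\infty$. Hence the $A^m$ form a cosimplicial object. The same lemma identifies the tensor $Y\otimes A^m$ with a space $Y$ as $L_{m-1}(Y)$.

Let $\mathcal A\subset\mathrm{Wald}_\infty$ be the full subcategory of finite direct sums of the $A^m$. Fix a Dwyer–Kan localization $\tau\colon\mathcal D\to\mathcal A$ with $\mathcal D$ small. The identity suffices in this section; another choice is needed in §7.

Let $\mathcal P(\mathcal D)$ be the ∞-category of presheaves of spaces on $\mathcal D$. Extend $\tau$ and $K\tau$ to colimit-preserving functors
$$\Lambda\colon\mathcal P(\mathcal D)\to\mathrm{Wald}_\infty,\qquad\kappa\colon\mathcal P(\mathcal D)\to\mathrm{Sp}_{\ge0}.$$
Their right adjoints are
$$U(C)=\operatorname{Map}(\tau(-),C),\qquad\rho(E)=\operatorname{Map}(K\tau(-),E).$$
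Since $\kappa$ is a left Kan extension, there is a canonical map $\alpha\colon\kappa\to K\Lambda$.

**Lemma 6.1.** *The composite $\kappa U(C)\to K\Lambda U(C)\to K(C)$ and the counit $\kappa\rho(E)\to E$ are equivalences.*

*Proof.* Restriction of presheaves along $\tau$ is fully faithful, so $\tau_!\tau^*\simeq\mathrm{id}$. We may therefore assume $\mathcal D=\mathcal A$.

Let $X$ be a presheaf that sends finite direct sums to products, such as $U(C)$ or $\rho(E)$. The category $\mathcal A_{/X}$ has finite coproducts, so it is sifted. The functor $\Omega^\infty\Sigma$ on connective spectra is conservative and preserves sifted colimits. By (2.1),
$$\Omega^\infty\Sigma\kappa X\simeq\operatorname*{colim}_{A\in\mathcal A_{/X}}|\operatorname{Map}(A^\bullet,A)|\simeq|X(A^\bullet)|.$$
For $X=U(C)$, this identifies the first map of the lemma with the identity of $|\iota S_\bullet C|$.

Now let $X=\rho(E)$. The Segal maps of $\iota S_\bullet$ are corepresented by the K-equivalences of Lemma 3.2(c). So $X(A^\bullet)$ is a group object, and
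$$X(A^1)\to\Omega|X(A^\bullet)|\simeq\Omega^\infty\kappa X$$
is an equivalence. Under $K(A^1)\simeq\mathbb S$, the Yoneda lemma identifies this with the map $X(A^1)\to\operatorname{Map}(K(A^1),\kappa X)$ induced by $\kappa$. Its composite with the counit is the identity of $\operatorname{Map}(K(A^1),E)$. Hence the counit is an equivalence. ∎

Let $G$ be the comonad on $\mathcal P(\mathcal D)$ that comes from restriction to the set of objects:
$$GX=\coprod_{d}X(d)\times\operatorname{Map}(-,d).$$
The bar resolution $G^{\bullet+1}X\to X$ is objectwise split, so its realization is $X$. Define
$$R(X)=\Lambda G^{\bullet+1}X\in\operatorname{Fun}(\Delta^{op},\mathrm{Wald}_\infty).$$
This simplicial object is augmented over $\Lambda X$.

We have $\Lambda GX=\bigoplus_dX(d)\otimes\tau d$. The functor $K$ preserves coproducts, since they are filtered colimits of finite direct sums. By Lemma 3.2(c), the functor $Y\mapsto K(Y\otimes\tau d)$ preserves colimits of spaces. So $\alpha$ is an equivalence on every $GX$, and therefore

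$$|KR(X)|\simeq|\kappa G^{\bullet+1}X|\simeq\kappa X\tag{6.1}$$

naturally in $X$. Under this equivalence the augmentation induces $\alpha$.

### Case (1)

Define $\Psi=\operatorname{Re}\circ R\circ\rho$. By Theorem 5.2, (6.1) and Lemma 6.1, we have $K\Psi\simeq\kappa\rho\simeq\mathrm{id}$.

For $C\in\mathrm{Wald}_\infty$ there is a natural zigzag

$$C\longrightarrow\operatorname{Re}(\operatorname{const}C)\longleftarrow\operatorname{Re}R(UC)\longrightarrow\operatorname{Re}R(\rho\kappa UC)\simeq\Psi K(C).\tag{6.2}$$

Each of its maps is a K-equivalence:

- The first is one by Theorem 5.2.
- The second comes from the augmentation $R(UC)\to\Lambda UC\to C$. On K-theory it is the equivalence $\kappa UC\to K(C)$ of Lemma 6.1.
- The third comes from the unit of the adjunction $\kappa\dashv\rho$. The functor $\kappa$ inverts the unit because the counit is an equivalence.

Thus $K$ and $\Psi$ induce inverse equivalences between the localization of $\mathrm{Wald}_\infty$ and $\mathrm{Sp}_{\ge0}$.

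### Case (2)

For $C\in\ell\mathrm{Wald}_\infty$, let $C_k\subset\operatorname{Fun}([k],C)$ be the full subcategory of chains of labeled edges. Give it the pointwise ingressive and labeled edges. By the gluing axiom, $C_\bullet$ is a simplicial object of $\ell\mathrm{Wald}_\infty$, with $C_0=C$. Let $C^\flat_k$ be $C_k$ with only the equivalences labeled. We obtain a natural zigzag

$$C\longrightarrow\operatorname{Re}(C_\bullet)\longleftarrow\operatorname{Re}(C^\flat_\bullet).\tag{6.3}$$

For fixed $m$, consider the bisimplicial space
$$M_{l,m}(C_k)\simeq\operatorname{Map}([l]\times[k],wS_mC).$$
For any ∞-category $J$, the constant-diagram functor $J\to\operatorname{Fun}([k],J)$ has an adjoint, so it is an equivalence on classifying spaces. Hence the row $k=0$ and the column $l=0$ each have the same realization as the whole bisimplicial space.

By (2.1) and Theorem 5.2, these two statements say that the two maps in (6.3) are K-equivalences. Since $\operatorname{Re}(C_\bullet^\flat)$ is unlabeled, combining (6.3) with (6.2) proves case (2), with the same functor $\Psi$. ∎

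## 7. Proof of Theorem A in cases (3) and (4)

We use the following form of the dual of [HA, 1.3.4.7]. Suppose a category enriched in Kan complexes has path objects: objects $C^I$ such that maps $A\to C^I$ correspond naturally to edges of $\operatorname{Map}(A,C)$, with $C\to C^I$ a homotopy equivalence. Then its coherent nerve is the localization of its underlying category at the homotopy equivalences.

The categories in (3) and (4) are enriched in groupoids by natural isomorphisms. They have path objects, namely the categories $\operatorname{Iso}(C)$ of isomorphisms in $C$ with the pointwise structure. Their coherent nerves are the full subcategories $\mathrm{Wald}^{\rm ord}$ and $\ell\mathrm{Wald}^{\rm ord}$ of ordinary objects.

Every morphism of these nerves is represented by an exact functor. So it suffices to prove the theorem for $\mathrm{Wald}^{\rm ord}$ and $\ell\mathrm{Wald}^{\rm ord}$. The zigzag (6.3) preserves ordinary objects, and it consists of unlabeled objects when $C$ is unlabeled. Hence the two localizations agree, and we need only treat $\mathrm{Wald}^{\rm ord}$.

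Let $\mathbf V$ be the category in (3), and let $q\colon\mathbf V\to\mathrm{Wald}^{\rm ord}$ be the localization just described. The objects of $\mathcal A$ are ordinary. Choose a small full subcategory $\mathcal D\subset\mathbf V$ that consists of models of objects of $\mathcal A$, contains a model of each, and is closed under $\operatorname{Iso}(-)$. By the same criterion, $\tau=q|_{\mathcal D}\colon\mathcal D\to\mathcal A$ is a localization. Use this $\tau$ in §6.

Let $\mathbf Y=\operatorname{Fun}(\mathcal D^{op},\mathrm{sSet})$. Realization $\mathbf Y\to\mathcal P(\mathcal D)$ is the localization at the objectwise weak equivalences [HA, 1.3.4.25], and every morphism of $\mathcal P(\mathcal D)$ lifts to $\mathbf Y$ up to equivalence. By Lemma 6.1, $\kappa$ has a fully faithful right adjoint. It follows that
$$\lambda\colon\mathbf Y\to\mathrm{Sp}_{\ge0},\qquad\lambda(X)=\kappa|X|,$$
is the localization at the maps it inverts.

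View $X\in\mathbf Y$ as a simplicial object $X_\bullet$ in presheaves of sets, and define
$$\Phi(X)=\operatorname{Re}\big([k]\mapsto R(X_k)_k\big).$$
Since $\mathcal D$ is an ordinary category, $G$ preserves presheaves of sets. So each $R(X_k)_k$ is a coproduct of objects of $\mathcal A$, and $\Phi(X)$ is ordinary.

By (6.1) and cofinality of the diagonal of $\Delta^{op}$, the natural map $\Phi(X)\to\operatorname{Re}R(|X|)$ is a K-equivalence. In particular $K\Phi\simeq\lambda$.

For $C\in\mathbf V$, let $u(C)\in\mathbf Y$ send $d$ to the nerve of the groupoid of exact functors $d\to C$. Then $|u(C)|\simeq U(qC)$, so $\lambda u\simeq Kq$. From (6.2) we obtain natural K-equivalences between ordinary objects,

$$qC\longrightarrow\operatorname{Re}(\operatorname{const}qC)\longleftarrow\Phi u(C).\tag{7.1}$$

Let $\gamma\colon\mathrm{Wald}^{\rm ord}\to\mathcal L$ be the localization at the K-equivalences, and write $K\simeq\overline K\gamma$. Since $K\Phi\simeq\lambda$, the functor $\gamma\Phi$ factors as $\overline\Phi\lambda$, and $\overline K\,\overline\Phi\simeq\mathrm{id}$. By (7.1),
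$$\overline\Phi\,\overline K\gamma q\simeq\overline\Phi\lambda u\simeq\gamma\Phi u\simeq\gamma q.$$
Since $q$ and $\gamma$ are localizations, $\overline\Phi\,\overline K\simeq\mathrm{id}$. This completes the proof of Theorem A. ∎

## 8. Consequences

*Proof of Corollary B.* If $\varphi$ is K-invariant, write $\varphi\simeq\overline\varphi K$. For every connective spectrum $E$, Theorem A and the Yoneda lemma give

$$\operatorname{Nat}\big(\operatorname{Map}(E,K(-)),\varphi\big)\simeq\operatorname{Nat}\big(\operatorname{Map}(E,-),\overline\varphi\big)\simeq\overline\varphi(E).\tag{8.1}$$

Take $E=K(A)$. Conversely, the source of the evaluation map is a K-invariant functor of $A$. So if evaluation is always an equivalence, then $\varphi$ is K-invariant. ∎

*Proof of Corollary C.* Apply (8.1) with $E=\Sigma^m\mathbb S$ and with $\overline\varphi=\Omega^{\infty+n}$ or $\overline\varphi=\pi_n$. In the second case, a transformation from $\Omega^{\infty+m}K$ to a set-valued functor factors uniquely through $K_m$. ∎

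Finally, we show that (1.1) has no analogue for $K_1$ if all additive theories are allowed as targets.

**Proposition 8.1.** *There is no compact $A\in\mathrm{Wald}_\infty$ with a class $a\in K_1(A)$ such that evaluation at $a$ is a bijection $\operatorname{Nat}(K_1,\varphi)\to\varphi(A)$ for every set-valued additive theory $\varphi$.*

*Proof.* Suppose there is such a pair. Let $N(C)\subset K_1(C)$ be the subgroup generated by the classes $f_*a$, for exact functors $f\colon A\to C$.

The quotient $K_1/N$ preserves filtered colimits because $A$ is compact. It is additive, because the sum and additivity relations among the maps induced by exact functors pass to quotients. The projection $K_1\to K_1/N$ and the zero transformation both send $a$ to $0$. They are therefore equal, so $N=K_1$.

Since $K_1(\mathrm{Fin}_*)\cong\mathbb Z/2$, there is a nonzero exact functor $f\colon A\to\mathrm{Fin}_*$. Choose $X\in A$ with $fX\not\simeq0$, and let $\theta\colon K_1\to K_0$ be the transformation with $\theta(a)=[X]$. Then $\theta(f_*a)=[fX]\ne0$. This contradicts Corollary C, which gives $\operatorname{Nat}(K_1,K_0)=0$. ∎
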